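\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\len}{\mathcal{H}^1}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Lengths of level sets and the local structure of the
resolvent norm\footnote{MSC2020 subject classification 47A10, 28A75, 46B20, 35J96}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the level sets of the resolvent norm of a closed operator on an
arbitrary Banach space are rectifiable and have locally finite length, apart from
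at most one level in each component of the resolvent set. No level is exceptional
for bounded operators or semigroup generators on uniformly convex spaces or on
$L^p$, $1\le p\le\infty$. On a complex uniformly convex space, however, a level set
may have positive area. In Hilbert spaces the length admits an explicit bound
independent of the dimension, and the resolvent norm satisfies a sharp inequality of
Monge--Amp\`ere type. Conversely, every $C^2$ function satisfying this inequality
strictly is locally the resolvent norm of a bounded Hilbert space operator.
\end{abstract}

\section{Introduction}

Let $A$ be a closed densely defined operator on a complex Banach space $X$. For
$\lambda$ in the resolvent set $\rho(A)$ put
\[
R(\lambda):=(A-\lambda I)^{-1},\qquad s(\lambda):=\|R(\lambda)\|^{-1},
\]
and put $s=0$ on the spectrum. The function $s$ is Lipschitz with constant $1$. The
sets $\sigma_\varepsilon(A)=\{s<\varepsilon\}$ and
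$\Sigma_\varepsilon(A)=\{s\le\varepsilon\}$ are the two common versions of the
$\varepsilon$--pseudospectrum, and they differ by the level set
\begin{equation}\label{level}
L_\varepsilon(A):=\{\lambda\in\C:\ \|R(\lambda)\|=1/\varepsilon\}.
\end{equation}
This set is drawn as a curve in pictures of pseudospectra, and its length enters the
basic contour integral estimate for functions of $A$ (see \cite{TE}). We ask whether
it really is one-dimensional, and what the function $s$ can look like.

Earlier work has concentrated on the weaker question of whether \eqref{level} can
have interior points, which decides whether pseudospectra can jump. J.~Globevnik
\cite{G} excluded this for bounded operators on complex uniformly convex spaces (see
also \cite{BGS,S1}), and E.~Shargorodsky \cite{S2} did so for semigroup generators.
S.~B\"ogli and P.~Siegl \cite{BS} proved that on such spaces interior points can
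occur only at the global minimum of the resolvent norm. E.~B.~Davies and
E.~Shargorodsky \cite{DS} excluded them for operators with compact resolvent on
complex strictly convex spaces. Operators for which they do occur were constructed
in \cite{S1,SS,DS}. In Hilbert spaces, H.~Cornean, H.~Garde and A.~Jensen \cite{CGJ}
recently showed that, except at a global minimum, the resolvent norm grows at least
quadratically in some direction. For the role of these results in spectral
approximation, see \cite{BS,BLW}.

None of these statements rules out a fractal level set, or one of positive area. To
our knowledge, finiteness of the length has been available only in two situations.
One is when the level set is semi-analytic, as it is for a matrix and the Euclidean
norm. The other is when $A$ is normal, so that $s$ is a distance function
(see \cite{E,OP}). Let $\len$ denote length, that is, one-dimensional Hausdorff
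measure, and let $D(z,r)$ be the open disc with centre $z$ and radius $r$.

\begin{definition}
A subset $E$ of an open set $\Omega\subset\C$ is \emph{curve-like} in $\Omega$ if it
is covered by countably many (rotated) Lipschitz graphs and if, for every compact
$K\subset\Omega$, there is a constant $C$ such that
$\len(E\cap K\cap D(z,r))\le Cr$ for all $z$ and $r$.
\end{definition}

Our first main result, Theorem~\ref{main}, makes no assumption on the space or on the
operator: \emph{in each component of the resolvent set, every level set of the
resolvent norm other than the lowest one is curve-like}. The same holds for the norm
of any holomorphic function with values in a Banach space. Theorem~\ref{outer} bounds
the length of the outer boundary of a pseudospectrum in terms of $\|A\|/\varepsilon$
alone. Theorem~\ref{classical} removes the exceptional level for the usual classes of
operators on uniformly convex spaces, on $L^p$, $1\le p\le\infty$, and on spaces of
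continuous functions. The hypotheses of \cite{G} and \cite{DS} do not suffice for
this. By Theorem~\ref{example}, a level set may have positive area on a complex
uniformly convex space, both for a bounded operator and for one with compact
resolvent.

Section~\ref{hilbert} deals with Hilbert spaces. Theorem~\ref{sector} gives
\begin{equation}\label{perim}
\len(\partial\sigma_\varepsilon(A))\le\frac{83}{\varepsilon}\,
\area(\sigma_\varepsilon(A))
\end{equation}
for every $A$ and every $\varepsilon>0$. We have not tried to optimize the constant;
the corresponding perimeter inequality for distance functions holds with constant
$2$ (see \cite{M}).

Our second main result concerns the problem, raised by A.~Pal and D.~V.~Yakubovich
\cite{PY}, of describing the functions $s$ that arise from Hilbert space operators.
It is known that $|\nabla s|\le1$, that $-\log s$ is subharmonic and that $1/s$ is
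locally semiconvex (see \cite{PY}), and it is easy to see that
\begin{equation}\label{defu}
u(\lambda):=\tfrac12\left(|\lambda|^2-s(\lambda)^2\right)
\end{equation}
is locally convex on $\rho(A)$. We prove in Theorem~\ref{MA} that its real Hessian
satisfies
\begin{equation}\label{MAineq}
\det D^2u\ \ge\ \left(1-|\nabla s|^2\right)^2 .
\end{equation}
Theorem~\ref{converse} shows that there is no further local restriction: \emph{every
positive $C^2$ function $s$ such that $|\nabla s|<1$, $u$ is convex and
\eqref{MAineq} is strict comes locally from a bounded operator}. Equality in
\eqref{MAineq} is rigid and is accounted for by $2\times2$ matrices. A constant
resolvent norm is one of the cases of equality. The global form of the problem is not
settled here.

The following table is a rough guide to the results. In the third column, F means
that the level sets in question have locally finite length, and $\exists$ marks a
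construction.
\begin{center}
\begin{tabular}{clcl}
\textbf{Theorem}&\textbf{Space}&F/$\exists$&\textbf{Comments}\\
\ref{main}&arbitrary&F&all levels but the lowest;\\
\ref{outer}&arbitrary&F&uniform bound, outer boundary;\\
\ref{classical}&uniformly convex, $L^p$&F&all levels;\\
\ref{example}&renormed $\ell^2(\mathbb{Z})$&$\exists$&prescribed lowest level set;\\
\ref{sector}&Hilbert&F&the bound \eqref{perim};\\
\ref{MA}&Hilbert&&the inequality \eqref{MAineq};\\
\ref{converse}&$\ell^2$&$\exists$&locally prescribed resolvent norm.
\end{tabular}
\end{center}
Two lemmas that involve no operator theory, one on plane sets and one on power
series, are proved in Appendices~A and~B.

\section{Main results}

The resolvent norm is a supremum of moduli of infinitely many holomorphic functions.
Through each point of a level set passes a level curve of one of them, and the level
set lies on one side of this curve. The gradients of these functions may be
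arbitrarily small, and their orders of growth may change from one scale to another.
We show that each point can nevertheless be reached from the complement through a
cone that bends a bounded number of times, and that this forces the length to be
finite. Compactness of families of holomorphic functions always refers to locally
uniform convergence.

\begin{theorem}\label{core}
Let $\mathcal G$ be a compact family of holomorphic functions on $D(0,1)$, all
vanishing at $0$ and none vanishing identically. Let $E\subset\C$, and suppose that
for every $z\in E$ there is $g\in\mathcal G$ such that
\[
\Re g(\zeta)\le0\quad\text{whenever }|\zeta|<1\text{ and }z+\zeta\in E .
\]
Then $E$ is covered by countably many Lipschitz graphs, and
$\len(E\cap D(a,r))\le Cr$ for all $a\in\C$ and $r\le1$, where $C$ depends only on
$\mathcal G$.
\end{theorem}
\begin{proof}
Write $g(\zeta)=\sum_{k\ge1}b_k\zeta^k$. By compactness, there are $N\in\mathbb N$
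and $0<\beta\le B$ such that
\[
\sup_k|b_k|2^{-k}\le B,\qquad \max_{k\le N}|b_k|2^{-k}\ge\beta
\]
for all $g\in\mathcal G$. Put $r_0=\beta/(2B)$. If $j>N$, then
\[
|b_j|r_0^j\le B(\beta/B)^{N+1}=\beta(\beta/B)^N\le\max_{k\le N}|b_k|r_0^k .
\]
So Lemma~\ref{paths} applies to $g(r_0\zeta)$. It provides $m$, $c$, $\ell$, depending
only on $N$, such that every $z\in E$ is the initial point of an $(m,c)$-path of
length $\ell r_0$ in $\C\setminus E$ (see Definition~\ref{pathdef}). Initial parts of
such paths are again $(m,c)$-paths. Lemma~\ref{bent} therefore gives the assertion for
$r\le\ell r_0$, and the remaining radii are handled by covering.
\end{proof}

\begin{lemma}\label{family}
Let $\mathcal F$ be a compact family of holomorphic functions on a connected open set
$\Omega$, containing no constant of modulus $1$. Then the set
$E=\{\lambda\in\Omega:\max_{f\in\mathcal F}|f(\lambda)|=1\}$ is curve-like in $\Omega$.
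\end{lemma}
\begin{proof}
Let $K\subset\Omega$ be compact and let $0<d<\dist(K,\C\setminus\Omega)$. The pairs
$(f,z)\in\mathcal F\times K$ with $|f(z)|=1$ form a compact set. Hence so do the
functions $g(\zeta)=f(z+d\zeta)/f(z)-1$, and none of them is identically zero because
$\Omega$ is connected. If $z+d\zeta\in E$, then $|f(z+d\zeta)|\le1$ and
$\Re g(\zeta)\le0$. It remains to apply Theorem~\ref{core} to the bounded set
$d^{-1}(E\cap K)$.
\end{proof}

\begin{theorem}\label{main}
{\rm(i)} Let $F$ be a holomorphic function on a connected open set $\Omega\subset\C$
with values in a Banach space, and let $M>\inf_\Omega\|F\|$. Then
$\{\lambda\in\Omega:\|F(\lambda)\|=M\}$ is curve-like in $\Omega$.

{\rm(ii)} Let $A$ be a closed operator on a Banach space and let $\Omega$ be a
component of $\rho(A)$. Then $L_\varepsilon(A)\cap\Omega$ is curve-like, except
possibly when $1/\varepsilon=\min_\Omega\|R\|$.

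{\rm(iii)} If $A$ is bounded, then $L_\varepsilon(A)$ has finite length for all
$\varepsilon>0$ outside a set that is finite or is a sequence tending to $0$. This set
is empty if $\rho(A)$ is connected.
\end{theorem}
\begin{proof}
The functions $\psi\circ F/M$, where $\psi$ runs through the unit ball of the dual
space, form a compact family by the theorems of Banach--Alaoglu and Montel. The
maximum of their moduli is $\|F\|/M$. This is less than $1$ somewhere, so
Lemma~\ref{family} gives (i), and (ii) is a special case.

If $A$ is bounded, then $L_\varepsilon(A)$ is a compact subset of $\rho(A)$ and meets
only finitely many components. By (ii), its length can be infinite only if
$\varepsilon$ is the maximum of $s$ over a bounded component. That component contains
a disc of radius $\varepsilon$ and lies in $D(0,\|A\|)$. So at most
$\|A\|^2/\delta^2$ exceptional values exceed a given $\delta>0$.
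\end{proof}

Part (i) also covers powers of the resolvent, structured pseudospectra and inverses
of holomorphic operator pencils. The next bound is independent of the dimension and
of the norm.

\begin{theorem}\label{outer}
For every $t>0$ there is $C(t)<\infty$ with the following property. If $A$ is an
operator on any Banach space with $\|A\|\le t\varepsilon$, then the part of
$L_\varepsilon(A)$ lying in the unbounded component of $\{s>\varepsilon/2\}$ has length
at most $C(t)\varepsilon$. In particular, this bound holds for the boundary of the
unbounded component of $\C\setminus\Sigma_\varepsilon(A)$.
\end{theorem}
\begin{proof}
We may take $\varepsilon=1$. Consider all operators $A$ and points $z\in L_1(A)$ as in
the statement, and all functions $f=\psi\circ R$ with $\|\psi\|=1$ and $f(z)=1$. Let
$\mathcal G$ be the closure of the set of functions $f(z+\zeta)-1$, $|\zeta|<1$. It is
compact, since $|f(z+\zeta)|\le(1-|\zeta|)^{-1}$. By Theorem~\ref{core}, it suffices
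to show that $0\notin\mathcal G$.

Suppose that $f_n(z_n+\cdot)\to1$. We have $|z_n|\le t+1$, so $z_n$ can be joined to
the circle $|\lambda|=t+2$ by a curve in $\{s_n>1/2,\ |\lambda|\le t+2\}$. Along a
subsequence, $z_n\to z$ and the curves converge in the Hausdorff metric to a compact
connected set $\Gamma\ni z$. On the open $\frac14$-neighbourhood of $\Gamma$, which is
connected, we have $s_n\ge1/8$ and $|f_n|\le8$ for large $n$. By Vitali's theorem,
$f_n\to1$ there. But $\Gamma$ meets the circle $|\lambda|=t+2$, on which
$|f_n|\le1/2$.
\end{proof}

We now turn to the lowest level.

\begin{theorem}\label{classical}
The set $L_\varepsilon(A)$ is curve-like in $\C$ in each of the following cases:

{\rm(i)} $X$ or $X^*$ is uniformly convex or isometric to an $L^1$ space, and
$\|R(\lambda)\|<1/\varepsilon$ for some $\lambda\in\rho(A)$;

{\rm(ii)} $X$ or $X^*$ is strictly convex or isometric to an $L^1$ space, and $A$ has
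compact resolvent.
\end{theorem}

The condition on $R$ in (i) holds for all $\varepsilon>0$ if $A$ is bounded or
generates a $C_0$ semigroup. The duals of $L^\infty$, $C(K)$ and $c_0$ are $L^1$ spaces.

\begin{proof}
\emph{Part 1.} Take $\varepsilon=1$. Every compact subset of the closed set $L_1(A)$
meets only finitely many components of $\rho(A)$. So it is enough to consider
$E=L_1(A)\cap\Omega$ for one component $\Omega$, and we may assume that $E$ contains
two distinct points $\mu,\nu$. Let $Y$ be whichever of $X$, $X^*$ satisfies the
hypothesis, and let $S(\lambda)$ be $R(\lambda)$ or $R(\lambda)^*$ accordingly. These
operators are injective, satisfy the resolvent identity and have norm
$\|R(\lambda)\|$.

Let $\mathcal F$ be the closure of the set of functions $\psi(S(\lambda)y)$ on
$\Omega$, with $y$ and $\psi$ in the unit balls of $Y$ and $Y^*$. If $\mathcal F$
contains no constant of modulus $1$, then Lemma~\ref{family} applies. So assume that
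\begin{equation}\label{flat}
\psi_n(h_n(\lambda))\to1\quad(\lambda\in\Omega),\qquad
h_n(\lambda):=S(\lambda)y_n,\quad\|y_n\|\le1,\quad\|\psi_n\|\le1 .
\end{equation}
For $\lambda\in E$ we then have $1\ge\|h_n(\lambda)\|\to1$.

\emph{Part 2.} We claim that $d_n:=h_n(\mu)-h_n(\nu)=(\mu-\nu)S(\nu)h_n(\mu)$ does not
tend to $0$. The arguments for this are those of \cite{BS} and \cite{DS}. Suppose that
$d_n\to0$. Then, for every $\lambda\in\rho(A)$,
\[
S(\lambda)y_n-h_n(\mu)=(\lambda-\mu)\bigl(I+(\lambda-\nu)S(\lambda)\bigr)
S(\nu)h_n(\mu)\to0 .
\]
Hence $\|R\|\ge1$ on $\rho(A)$, which is false in case (i). In case (ii), a subsequence
of $h_n(\mu)$ converges to a unit vector in the kernel of $S(\nu)$, which is also
impossible. We may therefore assume that $\|d_n\|\ge\delta>0$.

By \eqref{flat}, $\|h_n(\mu)+h_n(\nu)\|\to2$. This cannot happen if $Y$ is uniformly
convex. In case (ii) we can pass to limits of $h_n(\mu)$ and $h_n(\nu)$, so it cannot
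happen if $Y$ is strictly convex either.

\emph{Part 3.} Let $Y=L^1$. All the functions $h_n(\lambda)$ are carried by one
$\sigma$-finite set, on which $\psi_n(h)=\int\theta_nh$ with $|\theta_n|\le1$. For
$\lambda\in E$, \eqref{flat} gives
$\int\bigl(|h_n(\lambda)|-\Re\theta_nh_n(\lambda)\bigr)\to0$. If $|\theta|\le1$, then
\[
(1-|\theta|)|h|\le|h|-\Re\theta h,\qquad
|\Im\theta h|^2\le2|h|\,(|h|-\Re\theta h).
\]
Hence $(1-|\theta_n|)h_n(\lambda)$ and $\Im\theta_nh_n(\lambda)$ tend to $0$ in $L^1$
for $\lambda\in E$. In particular, $\liminf\|\Re\theta_nd_n\|\ge\delta$. The holomorphic
functions
\[
f_n(\lambda)=\int\operatorname{sign}(\Re\theta_nd_n)\,\theta_nh_n(\lambda)
\]
are locally uniformly bounded on $\Omega$. A subsequential limit $f$ is real on $E$,
and $f(\mu)-f(\nu)\ge\delta$. So $E\subset\{|e^{if}|=1\}$ with $f$ non-constant, and we
can apply Lemma~\ref{family} to the single function $e^{if}$.
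\end{proof}

Recall that a Banach space is \emph{complex uniformly convex} if the conditions
$\|x_n\|\to1$ and $\max_{|\zeta|\le1}\|x_n+\zeta y_n\|\le1$ force $y_n\to0$. We show
that this property, which excludes interior points of level sets, does nothing more.
The use of a weighted shift with one coordinate split off in an $\ell^1$ sum comes
from \cite{S1,DS}.

\begin{theorem}\label{example}
Let $K$ be a non-empty compact subset of $\{|\lambda|\le1/2\}$ with connected
complement. Let $A$ be the operator in $\ell^2(\mathbb Z)$ defined by
$A^{-1}e_k=\beta_ke_{k+1}$, where $0<\beta_k\le1$ and $\beta_{-1}=1$. Then there are an
equivalent norm on $\ell^2(\mathbb Z)$ and $\varepsilon>0$ for which
\[
L_\varepsilon(A)\cap D(0,1)=K .
\]
If $K$ has empty interior, the norm is complex uniformly convex.
\end{theorem}

The operator $A$ is bounded if $\beta_k\equiv1$, and has compact resolvent if
$\beta_k\to0$ as $|k|\to\infty$. One can take for $K$ an arc or a Cantor set of positive
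area.

\begin{proof}
\emph{Part 1.} For $|\lambda|<1$ we have $R(\lambda)=\sum_{k\ge0}\lambda^kA^{-k-1}$ and
\[
\gamma(\lambda):=R(\lambda)e_{-1}=\sum_{k\ge0}b_k\lambda^ke_k,\qquad
b_0=1,\quad b_k=\beta_0\cdots\beta_{k-1}.
\]
For a polynomial $p(z)=\sum a_kz^k$, put $p[v]=\sum a_kv_k/b_k$ and
$\|p\|_K=\max_K|p|$. Then $p[\gamma(\lambda)]=p(\lambda)$. Choose polynomials
$p_1,p_2,\dots$ with $\|p_j\|_K\le1$ that include a dense subset of
$\{p:\deg p\le n,\ \|p\|_K\le1\}$ for each $n$. Let $v'=v-v_{-1}e_{-1}$, and define
\[
Q(v)=\sum_{k\le-2}|v_k|^2+\sum_{k\ge0}\max\{2^{-k}|v_0|,|v_k|\}^2
+\sum_{j\ge1}c_j\max\{|v_0|,|p_j[v]|\}^2 ,
\]
where $c_j>0$ is so small that the $j$th term of the last sum never exceeds
$2^{-j}\|v'\|_2^2$. Then $\|v'\|_2^2\le Q(v)\le4\|v'\|_2^2$, and
\[
\|v\|:=\tfrac16|v_{-1}|+Q(v)^{1/2}
\]
is an equivalent norm with $\|v\|\le3\|v\|_2$.

Put $M=(4/3+\sum c_j)^{1/2}>1$. Clearly $\|\gamma(\lambda)\|\ge M$, with equality on
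$K$. If $\lambda\notin K$, then $|p_j(\lambda)|>1$ for some $j$ by Runge's theorem, and
the inequality is strict. Thus $\|R(\lambda)\|\ge6M$ on $D(0,1)$, strictly so outside
$K$. If $\lambda\in K$, then
\[
\|R(\lambda)v\|\le M|v_{-1}|+3\|R(\lambda)v'\|_2\le M|v_{-1}|+6\|v'\|_2\le6M\|v\| .
\]
This proves the first assertion, with $\varepsilon=1/(6M)$.

\emph{Part 2.} Let $K$ have empty interior. The $\ell^1$ sum of two complex uniformly
convex spaces is complex uniformly convex (\cite{DT}, see also
\cite[Appendix~A]{DS}). So it suffices to consider the norm $Q^{1/2}$ on the subspace
$v_{-1}=0$. Suppose that $Q(x^n)\to1$ and $Q(x^n+\zeta y^n)\le1$ for $|\zeta|\le1$.
Passing to a subsequence, we may assume that $x^n\to x$ and $y^n\to y$
coordinatewise. Each term $T$ of $Q$ is convex, so
\[
G_T(x^n,y^n):=\frac1{2\pi}\int_0^{2\pi}T(x^n+e^{i\theta}y^n)\,d\theta-T(x^n)\ge0,
\]
and the sum of these numbers over all $T$ tends to $0$. The $k$th term of the first sum
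in $Q$ contributes $|y^n_k|^2$, and that of the second contributes at least
$|y^n_k|^2-4^{-k}$. Hence, for every $m\ge0$,
\[
\limsup_{n\to\infty}\Bigl(\sum_{k\le-2}|y^n_k|^2+\sum_{k>m}|y^n_k|^2\Bigr)\le4^{-m}.
\]
To conclude that $y^n\to0$, it remains to show that $y_k=0$ for $k\ge0$.

\emph{Part 3.} By continuity, $G_T(x,y)=0$ for $T(v)=\max\{|v_0|,|p[v]|\}^2$ whenever
$\|p\|_K\le1$. The choice $p=1$ gives $y_0=0$. If $p[y]\ne0$, then
$T(x)\ge|p[x]|^2+|p[y]|^2$ shows that $T(x)=|x_0|^2$. Since
$T(x+e^{i\theta}y)\ge|x_0|^2$, equality must hold for all $\theta$, that is,
$|p[x]|+|p[y]|\le|x_0|$.

Suppose that $y_k\ne0$ for some $k\ge0$. Then the polynomials with $p[y]\ne0$ are dense.
So $x_0\ne0$, and
\[
|p[x+\zeta y]|\le|x_0|\,\|p\|_K,\qquad|\zeta|\le1,
\]
for all $p$. The functional $p\mapsto p[x+\zeta y]/x_0$ takes the value $1$ at $p=1$, and
is therefore represented by a probability measure $\mu_\zeta$ on $K$. By Lavrentiev's
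theorem, the polynomials are dense in $C(K)$. Hence $\mu_i-\mu_0=i(\mu_1-\mu_0)$. The
measures are real, so both sides vanish and $p[y]=0$ for all $p$. This is a
contradiction.
\end{proof}

\section{Hilbert spaces}\label{hilbert}

Throughout this section $A$ acts in a Hilbert space, whose inner product is linear in
the first argument. On $\rho(A)$, the function \eqref{defu} is a supremum of affine
functions:
\begin{equation}\label{sup}
2u(\lambda)=\sup\left\{2\Re\bigl(\bar\lambda\langle Av,v\rangle\bigr)-\|Av\|^2:\
v\in\Dom(A),\ \|v\|=1\right\}.
\end{equation}
So $u$ is locally convex. By Alexandrov's theorem, it has a second order Taylor
expansion at almost every point.

To study $s$ near a point $\lambda_0\in\rho(A)$, we replace $A$ by
$(A-\lambda_0I)/s(\lambda_0)$. This does not change $\nabla s$ or $D^2u$ at
corresponding points, and lets us assume that $\lambda_0=0$ and $s(0)=1$. Choose a state
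on the algebra of bounded operators that takes the value $1$ at $R(0)^*R(0)$. Let $\pi$
be its GNS representation and $y$ the cyclic unit vector. Then $S:=\pi(R(0))$ is a
contraction, and
\begin{equation}\label{xy}
x:=Sy,\qquad\|x\|=1,\qquad S^*x=y .
\end{equation}
Put $w:=\langle x,y\rangle=\langle Sx,x\rangle$. Since
$\pi(R(\lambda))=S(I-\lambda S)^{-1}$, we have
\begin{equation}\label{test}
s(\lambda)\|Sv\|\le\|(I-\lambda S)v\|
\end{equation}
for all $\lambda\in\rho(A)$ and all vectors $v$ in the representation space.

\begin{theorem}\label{sector}
Let $\varepsilon>0$. Every point of $\partial\sigma_\varepsilon(A)$ is the vertex of an
open sector of radius $\varepsilon$ and angle $\pi/4$ contained in
$\sigma_\varepsilon(A)$. The estimate \eqref{perim} holds, and
\[
\len(\partial\sigma_\varepsilon(A)\cap D(z,r))\le165\,r,\qquad
z\in\C,\quad r\le\varepsilon/2 .
\]
\end{theorem}
\begin{proof}
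\emph{Part 1.} In the above normalization, let $v=y+\lambda x$ with $|\lambda|<1$. Then
$Sv=x+\lambda Sx\ne0$ and $(I-\lambda S)v=y-\lambda^2Sx$, so
\[
\|Sv\|^2-\|(I-\lambda S)v\|^2=2\Re(w\lambda)+2\Re\bigl(\langle Sx,y\rangle\lambda^2\bigr)
+|\lambda|^2(1-|\lambda|^2)\|Sx\|^2 .
\]
The same three coefficients appear in the Taylor expansion used in \cite{CGJ}; here
there is no remainder. The first term on the right is non-negative in a half-plane, and
the second in two opposite sectors of angle $\pi/2$. Both are therefore non-negative in
some sector of angle $\pi/4$, and there $s\le1$ by \eqref{test}. So every
$\lambda_0\in\rho(A)$ is the vertex of a sector of radius $s(\lambda_0)$ and angle
$\pi/4$ on which $s\le s(\lambda_0)$.

Given $z\in\partial\sigma_\varepsilon(A)$, take $z_n\in\sigma_\varepsilon(A)$ with
$z_n\to z$. Then $s(z_n)\to\varepsilon$, and along a subsequence the sectors at $z_n$
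converge. Each interior point of the limit lies in one of them, and hence in
$\sigma_\varepsilon(A)$.

\emph{Part 2.} For $j=1,\dots,16$, let $\Gamma_j$ be the open sector with vertex $0$,
radius $\varepsilon$, axis $e_j=e^{i\pi j/8}$ and half-angle $\pi/16$. By Part~1, the
closed sets
\[
T_j=\{z\in\partial\sigma_\varepsilon(A):\ z+\Gamma_j\subset\sigma_\varepsilon(A)\}
\]
cover $\partial\sigma_\varepsilon(A)$. If $z,z'\in T_j$, then $z'-z\notin\Gamma_j$. So
Lemma~\ref{graph} applies to $T_j$ with $\alpha=\pi/16$. Moreover, the open segments
$(z,z+\varepsilon e_j)$, $z\in T_j$, are disjoint subsets of $\sigma_\varepsilon(A)$. In
the notation \eqref{count}, this gives
\[
n(T_j,e_j)\le\area(\sigma_\varepsilon(A))/\varepsilon,\qquad
n(T_j\cap D(z,r),e_j)\le2r\quad(r\le\varepsilon/2).
\]
Both estimates follow, since $16/\sin(\pi/16)<82.1$.
\end{proof}

\begin{theorem}\label{MA}
{\rm(i)} The inequality \eqref{MAineq} holds at every point of $\rho(A)$ at which $u$
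has a second order Taylor expansion, and hence almost everywhere in $\rho(A)$.

{\rm(ii)} Suppose that equality holds at $\lambda_0$ and that
$|\nabla s(\lambda_0)|<1$. Then a representation of the unital $C^*$-algebra generated
by $R(\lambda_0)$ takes $R(\lambda_0)$ to a $2\times2$ matrix $T$ of the same norm, so
that
\begin{equation}\label{model}
\|R(\lambda)\|\ge\left\|T(I-(\lambda-\lambda_0)T)^{-1}\right\|,\qquad\lambda\in\rho(A).
\end{equation}
If, in addition, $s$ is of class $C^2$ and \eqref{MAineq} is an equality near
$\lambda_0$, then \eqref{model} is an equality near $\lambda_0$.
\end{theorem}
\begin{proof}
We normalize as above and regard Hessians as real quadratic forms on $\C$. The positive
definite forms of determinant $1$ are precisely
\[
q_t(\lambda):=\frac{|\lambda+\bar t\bar\lambda|^2}{1-|t|^2},\qquad t\in\C,\quad|t|<1 .
\]

\emph{Part 1.} For $Sv\ne0$, \eqref{test} can be written as
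\begin{equation}\label{quot}
2u(\lambda)\ge\frac{2\Re(\lambda\langle Sv,v\rangle)-\|v\|^2}{\|Sv\|^2}\,.
\end{equation}
The choice $v=y$ gives $2u(\lambda)\ge-1+2\Re(w\lambda)$, with equality at $0$. Hence
\[
2u(\lambda)=-1+2\Re(w\lambda)+D^2u(0)(\lambda)+o(|\lambda|^2),\qquad
s(\lambda)=1-\Re(w\lambda)+O(|\lambda|^2).
\]
Put $\eta=(1-|w|^2)^{1/2}$. We have to prove that $\det D^2u(0)\ge\eta^4$. Since $u$ is
convex, we may assume that $\eta>0$. Define unit vectors $a\perp y$ and $b\perp x$ by
\[
x=wy+\eta a,\qquad y=\bar wx+\eta b,
\]
and put $t=\langle Sa,b\rangle$, $\tau=\|Sa\|$. Then $|t|\le\tau\le1$, and $Sa\perp x$ by
\eqref{xy}. For $v=y+\kappa a$ we get
\[
\|v\|^2=1+|\kappa|^2,\quad\|Sv\|^2=1+\tau^2|\kappa|^2,\quad
\langle Sv,v\rangle=w+\eta\bar\kappa+\eta t\kappa+O(|\kappa|^2).
\]
If $\kappa=O(|\lambda|)$, the right-hand side of \eqref{quot} therefore equals
\begin{equation}\label{expand}
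-1+2\Re(w\lambda)+2\eta\Re\bigl(\bar\kappa(\lambda+\bar t\bar\lambda)\bigr)
-(1-\tau^2)|\kappa|^2+O(|\lambda|^3).
\end{equation}
Taking $\kappa=c\eta(\lambda+\bar t\bar\lambda)$ with a constant $c>0$, we find that
\[
D^2u(0)(\lambda)\ge\bigl(2c-(1-\tau^2)c^2\bigr)\eta^2|\lambda+\bar t\bar\lambda|^2 .
\]
As $c$ is arbitrary, this forces $\tau<1$. The choice $c=(1-\tau^2)^{-1}$ then gives
\begin{equation}\label{hess}
D^2u(0)\ge\frac{1-|t|^2}{1-\tau^2}\,\eta^2q_t\ge\eta^2q_t .
\end{equation}
Taking determinants proves (i).

\emph{Part 2.} We now compute the two-dimensional case. There $Sa=tb$, and the matrix of
$S$ in the basis $y,a$ is
\begin{equation}\label{Swt}
S_{w,t}=\begin{pmatrix}w&t\eta\\ \eta&-t\bar w\end{pmatrix},\qquad|w|<1,\quad|t|<1 .
\end{equation}
For all such $w,t$ this matrix satisfies \eqref{xy} and has singular values $1$ and
$\tau=|t|$. Put $s_{w,t}(\lambda)=\|S_{w,t}(I-\lambda S_{w,t})^{-1}\|^{-1}$, and define
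$u_{w,t}$ by \eqref{defu}. For small $\lambda$ the larger singular value of
$S_{w,t}(I-\lambda S_{w,t})^{-1}$ is simple. So $s_{w,t}(\lambda)$ and the corresponding
singular vector depend smoothly on $(\lambda,w)$. Consequently \eqref{quot}, written for
$u_{w,t}$, is an equality for some $v=y+\kappa a$ with $\kappa=O(|\lambda|)$. Maximizing
the quadratic part of \eqref{expand} over $\kappa$, we obtain
\begin{equation}\label{two}
s_{w,t}(\lambda)=1-\Re(w\lambda)+O(|\lambda|^2),\qquad
D^2u_{w,t}(0)=(1-|w|^2)\,q_t .
\end{equation}
So $s_{w,t}$ gives equality in \eqref{MAineq} at $0$. After renormalization, the same
computation applies at every nearby point.

\emph{Part 3.} Suppose that $\det D^2u(0)=\eta^4>0$. Then \eqref{hess} implies that
$\tau=|t|$, that is, $Sa=tb$. Part~1 can be repeated with $S^*$, $x$, $y$,
$s(\bar\lambda)$ in place of $S$, $y$, $x$, $s(\lambda)$. This interchanges $a$ and $b$,
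and gives $S^*b=\bar ta$. The plane
$\operatorname{span}\{y,a\}=\operatorname{span}\{x,b\}$ is therefore invariant under both
$S$ and $S^*$. Restriction to it is the required representation, with $T=S_{w,t}$, and
\eqref{model} follows.

Under the additional assumptions, $u$ and $u_{w,t}$ are $C^2$ solutions of the equation
$\det D^2u=(1-|\nabla s|^2)^2$ near $0$, with positive definite Hessians. The right-hand
side is a smooth function of $(\lambda,u,\nabla u)$. Hence $u-u_{w,t}$ satisfies a linear
homogeneous elliptic equation with continuous coefficients. It is non-negative by
\eqref{model} and vanishes at $0$. By the strong maximum principle (see
\cite[Section~3.2]{GT}), it vanishes near $0$.
\end{proof}

If $s$ is constant near $\lambda_0$, then \eqref{MAineq} is an equality, and the proof
gives $w=t=0$. So $T$ is a nilpotent $2\times2$ matrix. In the Hilbert space example of
\cite{S1}, such a matrix is the limit of the resolvents of the diagonal blocks. We see
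that it is present in every example.

\begin{theorem}\label{converse}
Let $s$ be a positive $C^2$ function near $\lambda_0\in\C$, and define $u$ by
\eqref{defu}. Suppose that, at $\lambda_0$,
\[
|\nabla s|<1,\qquad D^2u\ge0,\qquad\det D^2u>\left(1-|\nabla s|^2\right)^2 .
\]
Then there is a bounded operator $B$ on $\ell^2$, a direct sum of $2\times2$ matrices,
such that $\|(B-\lambda I)^{-1}\|=1/s(\lambda)$ for all $\lambda$ near $\lambda_0$.
\end{theorem}
\begin{proof}
\emph{Part 1.} Put $w(\mu)=-2\,\partial s/\partial\lambda\,(\mu)$. Then
$s(\mu+h)=s(\mu)-\Re(w(\mu)h)+o(|h|)$ and $|w(\mu)|=|\nabla s(\mu)|$. Since
$D^2u(\lambda_0)$ is $(\det D^2u(\lambda_0))^{1/2}$ times one of the forms $q_t$, there
is $t$ for which
\begin{equation}\label{gap}
D^2u(\lambda_0)-(1-|w(\lambda_0)|^2)\,q_t\quad\text{is positive definite.}
\end{equation}
Changing $t$ slightly, we may assume that $t\ne0$. The matrices \eqref{Swt} are then
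invertible, with $\|S_{w,t}^{-1}\|=1/|t|$. For $\mu$ near $\lambda_0$, let
\[
B_\mu=\mu I+s(\mu)S_{w(\mu),t}^{-1},\qquad
s_\mu(\lambda)=\|(B_\mu-\lambda I)^{-1}\|^{-1}
=s(\mu)\,s_{w(\mu),t}\Bigl(\frac{\lambda-\mu}{s(\mu)}\Bigr),
\]
and define $u_\mu$ by \eqref{defu}. By \eqref{two}, $u-u_\mu$ and its gradient vanish at
$\mu$, and $D^2u_\mu(\mu)=(1-|w(\mu)|^2)q_t$.

\emph{Part 2.} The form $D^2u_\mu(\lambda)$ depends continuously on $(\lambda,\mu)$ near
$(\lambda_0,\lambda_0)$. By \eqref{gap}, there is a small disc $D$ centred at
$\lambda_0$ such that $u-u_\mu$ is convex on $D$ for every $\mu\in D$. Hence
$u\ge u_\mu$ on $D$, that is,
\[
\|(B_\mu-\lambda I)^{-1}\|\le1/s(\lambda),\qquad\lambda,\mu\in D,
\]
with equality for $\lambda=\mu$. Let $B$ be the direct sum of the uniformly bounded
matrices $B_\mu$ over a countable dense subset of $D$. Then $D\subset\rho(B)$, and
$\|(B-\lambda I)^{-1}\|=1/s(\lambda)$ on that subset. By continuity, this holds on $D$.
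\end{proof}

\begin{remark}
The inequality \eqref{MAineq} has a geometric meaning. The points $(z,h)$ with
$z=\langle Av,v\rangle$, $h=\|Av-zv\|$, $\|v\|=1$, form the Davis--Wielandt shell of $A$
in the half-space model of hyperbolic space (see \cite{D,L}). Suppose that $u$ is
smooth, $D^2u>0$ and $|\nabla s|<1$ on some disc. By \eqref{sup}, the corresponding part
of the lower boundary of the shell is a graph $h=h(z)$, where $(|z|^2+h^2)/2$ is the
Legendre transform of $u$. The product of its hyperbolic principal curvatures is
\[
\frac{\det D^2\bigl((|z|^2+h^2)/2\bigr)}{(1+|\nabla h|^2)^2}
=\frac{(1-|\nabla s|^2)^2}{\det D^2u}\,.
\]
By the Gauss equation, \eqref{MAineq} says that this surface has non-positive intrinsic
curvature.
\end{remark}

\appendix
\section{Auxiliary results on lengths of plane sets}

Perimeter estimates for sets with an interior cone property are known; see, e.g.,
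\cite{BCLM}. If the cones may bend freely, as in the definition of a John domain, the
boundary may be a snowflake of infinite length. Lemma~\ref{bent} shows that a bounded
number of bends is harmless, at whatever scales they occur.

For a Borel set $T\subset\C$ and a unit vector $e$, put
\begin{equation}\label{count}
n(T,e):=\int_{\mathbb R}\#\bigl(T\cap(ite+\mathbb Re)\bigr)\,dt .
\end{equation}
We use the standard inequality $n(T,e)\le\len(T)$ (see \cite[2.10.11]{F}).

\begin{lemma}\label{graph}
Let $0<\alpha<\pi/2$. Suppose that each point of a Borel set $T$ has a neighbourhood in
which any two distinct points of $T$ span a line making an angle of at least $\alpha$
with $\mathbb Re$. Then $T$ is covered by countably many Lipschitz graphs, and
$\len(T)\le n(T,e)/\sin\alpha$.
\end{lemma}
\begin{proof}
Partition $T$ into countably many Borel pieces, each lying in one such neighbourhood.
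On each piece the projection along $e$ is injective, and its inverse has Lipschitz
constant at most $1/\sin\alpha$. Now sum over the pieces.
\end{proof}

\begin{lemma}\label{step}
Let $\emptyset\ne V\subset W$ be open sets, let $e$ be a unit vector and let
$0<\alpha<\pi/2$. Suppose that every ray starting in $W$ at an angle less than $\alpha$
to $e$ meets $V$ before it leaves $W$. Then $\partial W\setminus\partial V$ is covered by
countably many Lipschitz graphs, and
\[
\len(\partial W)\le(1+1/\sin\alpha)\,\len(\partial V).
\]
\end{lemma}
\begin{proof}
Put $T=\partial W\setminus\partial V=\partial W\setminus\overline V$. Let $z\in T$, let
$0<\tau<\dist(z,V)$, and let $e'$ be a unit vector at an angle less than $\alpha$ to $e$.
Take $z_k\in W$ with $z_k\to z$. For large $k$, the point $z+\tau e'$ lies on one of the
given rays from $z_k$, at a distance less than $\dist(z_k,V)$. So $z+\tau e'\in W$. Since
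$T\cap W=\emptyset$, Lemma~\ref{graph} applies to $T$, with the neighbourhoods
$D(z,\dist(z,V)/3)$.

It also follows that the open ray from $z$ in the direction $e$ stays in $W$ until it
meets $V$. Let $b(z)\in\partial V$ be its first point in $\overline V$. The segment
$(z,b(z)]$ lies in $W$ and so contains no point of $T$. Hence $b$ is injective, and
$n(T,e)\le n(\partial V,e)\le\len(\partial V)$.
\end{proof}

\begin{definition}\label{pathdef}
Let $m\in\mathbb N$ and $0<c<1$. An \emph{$(m,c)$-path} of length $\ell$ in a set $U$ is
a polygonal path $\gamma:[0,\ell]\to\C$ with at most $m$ segments, parametrized by arc
length, such that $D(\gamma(t),ct)\subset U$ for $0<t\le\ell$. The initial point need not
belong to $U$.
\end{definition}

\begin{lemma}\label{bent}
Let $E\subset D(a,r)$, and suppose that each $z\in E$ is the initial point of an
$(m,c)$-path $\gamma_z$ of length $r$ in $\C\setminus E$. Then $E$ is covered by
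countably many Lipschitz graphs, and $\len(E)\le C(m,c)\,r$.
\end{lemma}
\begin{proof}
We may assume that $r=1$ and that each $\gamma_z$ has exactly $m$ segments, with
parameter intervals $[t_{j-1}(z),t_j(z)]$. Divide $E$ into a number of classes bounded in
terms of $m$ and $c$, so that for each class $E'\ne\emptyset$ there are unit vectors
$e_1,\dots,e_m$ and a point $p$ with the following property. For all $z\in E'$, the unit
direction of the $j$th segment of $\gamma_z$ is within $c/4$ of $e_j$, and
$|\gamma_z(1)-p|\le c/4$. No restriction is placed on the numbers $t_j(z)$.

Fix $E'$ and define open sets $V_m\subset\dots\subset V_0$ by $V_m=D(p,3c/4)$ and
\[
V_{j-1}=V_j\cup\bigcup_{z\in E'}\ \bigcup_{t_{j-1}(z)\le t\le t_j(z)}
D(\gamma_z(t),ct/2).
\]
They are disjoint from $E$, and $E'\subset\overline{V_0}$. So $E'\subset\partial V_0$.
Note also that $D(\gamma_z(t),ct/2)\subset V_j$ for $t=t_j(z)$.

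Let $q\in D(\gamma_z(t),ct/2)$ with $t_{j-1}(z)\le t\le t_j(z)$, and let $e'$ be a unit
vector at an angle less than $c/4$ to $e_j$. Then $e'$ is within $c/2$ of the direction
of the $j$th segment, so
\[
q+\tau e'\in D\bigl(\gamma_z(t+\tau),c(t+\tau)/2\bigr)\subset V_{j-1},\qquad
0\le\tau\le t_j(z)-t .
\]
For the last of these values of $\tau$, the point is in $V_j$. Thus Lemma~\ref{step}
applies to $V_j\subset V_{j-1}$ with $\alpha=c/4$. After $m$ steps we find that
$\partial V_0$ is covered by countably many Lipschitz graphs and that
$\len(\partial V_0)\le2\pi(1+1/\sin(c/4))^m$.
\end{proof}

\section{Paths on which a harmonic function is positive}

The lemma below is used in the proof of Theorem~\ref{core}. Its proof follows the
maximal term of a power series, as in the Wiman--Valiron method (see \cite{H}).

\begin{lemma}\label{paths}
For every $N\in\mathbb N$ there are $m$, $c$ and $\ell>0$ with the following property. Let
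$g(\zeta)=\sum_{k\ge1}a_k\zeta^k\not\equiv0$, and suppose that
$|a_j|\le\max_{k\le N}|a_k|$ for all $j$. Then $0$ is the initial point of an
$(m,c)$-path of length $\ell$ in $\{|\zeta|<1:\Re g(\zeta)>0\}$.
\end{lemma}
\begin{proof}
All constants in the proof depend only on $N$.

\emph{Part 1.} For $0<r\le1$, the maximum $\mu(r):=\max_k|a_k|r^k$ is attained at some
$k\le N$. So $\mu(r)/r^N$ is non-increasing, and
\begin{equation}\label{deriv}
|g'(\zeta)|\le\frac{\mu(4r)}{2r}\sum_{k\ge1}k2^{-k}\le4^N\frac{\mu(r)}r,\qquad
|\zeta|\le2r\le\frac12 .
\end{equation}
There are radii $0=r_0<r_1<\dots<r_n=1$, $n\le N$, such that $\mu(r)=|a_k|r^k$ on
$[r_{i-1},r_i]$ with a fixed $k=k_i\le N$. Choose $\Lambda\ge4$ so that
$\sum_{j\ge1,\,j\ne k}j\Lambda^{-|j-k|}\le1/4$ for all $k\le N$. Call the non-empty sets
among
\[
I_i=\{r>0:\ \Lambda r_{i-1}\le r\le r_i/\Lambda\}
\]
\emph{good intervals}. Let $r\in I_i$ and $k=k_i$. Comparing terms at the radii
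$\Lambda r$ and $r/\Lambda$, we get $|a_j|r^j\le\Lambda^{-|j-k|}\mu(r)$. Hence
\begin{equation}\label{dom}
\sum_{j\ne k}j|a_j|r^j\le\mu(r)/4 .
\end{equation}
The interval $I_1=(0,r_1/\Lambda]$ is good. If $I_i$ is empty, then
$r_i<\Lambda^2r_{i-1}$. So each gap $(r,r')$ between consecutive good intervals
satisfies $r'\le\Lambda^{2N}r$, and the last good interval ends between $\Lambda^{-2N}$
and $1/4$.

Call a ray from $0$ \emph{admissible} for $I_i$ if
$\Re(a_k\zeta^k)\ge\frac34|a_k\zeta^k|$ on it. If $\zeta$ is on such a ray and
$|\zeta|\in I_i$, then $\Re g(\zeta)\ge\mu(|\zeta|)/2$ by \eqref{dom}, and \eqref{deriv}
gives
\begin{equation}\label{radial}
\Re g>0\quad\text{on}\quad D(\zeta,4^{-N}|\zeta|/2).
\end{equation}

\emph{Part 2.} Let $(r,r')$ be a gap, and let $|p|=r$, $\Re g(p)\ge\mu(r)/2$. We join $p$
to a ray that is admissible for the next good interval. Let $G$ be the component of
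\[
\{\zeta:\ |\zeta|\le r',\ \Re g(\zeta)>\mu(r)/4\}
\]
containing $p$, and let $\Re g$ attain its maximum over $\overline G$ at $q$. Since
$\Re g(q)\ge\mu(r)/2$, we have $q\in G$. So $q$ is a local maximum of $\Re g$ in the
closed disc. By the maximum principle $|q|=r'$, and differentiation along the circle
gives $\Im(qg'(q))=0$. With $k$ the index of the next good interval, \eqref{dom} now
implies that
\[
|\Im(a_kq^k)|\le\mu(r')/4,\qquad\Re(a_kq^k)>-\mu(r')/4 .
\]
As $|a_kq^k|=\mu(r')$, it follows that $\Re(a_kq^k)\ge\frac34\mu(r')$. Thus the ray
through $q$ is admissible.

Apply \eqref{deriv} with $r'$ in place of $r$, and recall that
$\mu(r')\le\Lambda^{2N^2}\mu(r)$. This gives a constant $\delta\in(0,1/2)$ such that
$\Re g>0$ within distance $2\delta r$ of $G$. A maximal $\delta r$-separated subset of
$G$ has a bounded number of points, and the discs of radius $\delta r$ about them cover
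$G$. Since $G$ is connected, $p$ can be joined to $q$ by a polygonal path with vertices
in $G$ and a bounded number of segments, each of length at most $2\delta r$. We call it a
\emph{link}. Its length is at most $Cr$, and $\Re g>0$ on the disc of radius $\delta r$
about each of its points.

\emph{Part 3.} Start from $0$ along a ray admissible for $I_1$. Cross each gap by a link,
and each good interval along the admissible ray at which the preceding link ends. The
resulting path has a bounded number of segments and length at least
$\ell:=\Lambda^{-2N}$. Its length up to a point $\zeta$ of a radial segment is at most
$C'|\zeta|$, and its length up to a point of the link across $(r,r')$ is at most $C'r$.
By \eqref{radial} and Part~2, its initial part of length $\ell$ is an $(m,c)$-path with
suitable constants $m$ and $c$.
\end{proof}

\end{document}
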